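\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\re^d}
\newcommand{\Z}{\mathbb{Z}^d}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\unif}{{\rm unif}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pointwise Multipliers for Besov Spaces of Dominating Mixed Smoothness
and Hardy Inequalities on Products of Trees}
\author{Claude}
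\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the pointwise multipliers of $S^r_{p,q}B(\R)$ for all
$0<p,q\le\infty$ and $r>\max(0,1/p-1)$ by $2^d$ discrete Hardy inequalities.
The description is made explicit for all $p,q$ if $r>1/p$, and for all these $r$
if $p=q$. We also determine exactly when the multiplier space equals
$S^r_{p,q}B(\R)_\unif$. For low smoothness we prove that the weighted $L_p$ Hardy
inequality on a product of any number of trees is equivalent to the box condition
for every $1<p<\infty$. For more than one tree this was known only for $p=2$.
\end{abstract}

{\em Key words:} Pointwise multipliers; dominating mixed smoothness; wavelets;
Hardy inequality; products of trees; box condition.

\section{Introduction}

Spaces of dominating mixed smoothness underlie sparse grid approximation and
high-dimensional integration. As for any scale of function spaces, one would like
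to know which functions act on them by multiplication. Nguyen and Sickel proved
\begin{equation}\label{NS}
M(S^r_{p,q}B(\R))=S^r_{p,q}B(\R)_\unif\qquad\text{if}\quad
1\le p\le q\le\infty,\quad r>1/p,
\end{equation}
first for $p=q$ in \cite{NS1} and then in general in \cite{NS2}. This leaves open
the case $q<p$, the quasi-Banach case, and the case $r\le1/p$, in which the space
usually contains unbounded functions. For $d>1$ we know of no description of the
multiplier space in any of these situations with $r>0$.

We treat all $0<p,q\le\infty$ and all $r>\sigma_p:=\max(0,1/p-1)$. Up to its
boundary, this is the range in which $S^r_{p,q}B(\R)$ consists of functions.
\begin{itemize}
\item For $r>1/p$ we determine the multiplier space for all $p$ and $q$
(Theorem \ref{high}).
\item The identity in \eqref{NS} holds if and only if either $p\le q$ and
$r>1/p$, or $p=q\le1$ and $r=1/p$ (Theorem \ref{exact}).
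\item In the whole range, a function is a multiplier if and only if its wavelet
coefficients satisfy $2^d$ Hardy inequalities (Theorem \ref{whole}).
\item For $p=q$ these inequalities are equivalent to a condition on single
rectangles (Theorem \ref{diag}).
\end{itemize}
The last result is the deepest. It rests on an $L_p$ embedding theorem for
products of trees (Theorem \ref{tree}). For $p=2$ that theorem was recently proved
in all dimensions by Paparizos and Psaromiligkos \cite{PP}. For $p\ne2$ it
appears to have been open even for two trees, see \cite{MPV}.

If $p\ne q$, $\min(p,q)>1$ and $r\le1/p$, we do not know how to replace the Hardy
inequalities by a testing condition. The case $r\le\sigma_p$ is not considered.

Section \ref{spaces} contains the tools from the theory of function spaces.
The results are stated and compared with earlier work in Section \ref{main}, and
proved in Section \ref{proofs}.

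\subsection*{Notation}

We write $[d]=\{1,\dots,d\}$ and, for $1<p<\infty$, $p'=p/(p-1)$. For
$j,k\in\N_0^d$ the coordinatewise maximum and minimum are $j\vee k$ and
$j\wedge k$, and $|k|_1$, $|k|_\infty$ are the sum and the maximum of the entries.
If $R$ is an interval or a rectangle, $|R|$ is its measure and $AR$ its concentric
dilate. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on
the functions or sequences involved. Sums are replaced by suprema when an exponent
is infinite.

\section{Besov spaces of dominating mixed smoothness}\label{spaces}

\subsection{The definition}

Choose $\varphi_0\in C_0^\infty(\re)$ with support in $[-3/2,3/2]$ and
$\varphi_0=1$ on $[-1,1]$. Set
$\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\in\N$ and
$\varphi_k=\varphi_{k_1}\otimes\dots\otimes\varphi_{k_d}$ for $k\in\N_0^d$.

\begin{definition}
For $0<p,q\le\infty$ and $r\in\re$, the space $S^r_{p,q}B(\R)$ consists of the
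tempered distributions $f$ with
\[
\|f|S^r_{p,q}B(\R)\|:=\Big(\sum_{k\in\N_0^d}2^{r|k|_1q}\,
\|\mathcal F^{-1}[\varphi_k\mathcal Ff]\,|L_p(\R)\|^q\Big)^{1/q}<\infty .
\]
\end{definition}

We refer to \cite{ST,Vy} for the basic theory. From now on $r>\sigma_p$,
$m:=\lfloor r\rfloor+1$ and $\bS:=S^r_{p,q}B(\R)$.

\subsection{Wavelets and atoms}

Let $\mathcal D$ be the set of dyadic intervals $I=[x_I,x_I+|I|)$ with $|I|\le1$.
Let $\cR_k$ be the set of rectangles $R=R_1\times\dots\times R_d$ with
$R_i\in\mathcal D$ and $|R_i|=2^{-k_i}$. We call $k$ the level of $R$ and put
$\cR=\bigcup_k\cR_k$. The sequence space $\bs$ has the quasi-norm
\[
\|\lambda|\bs\|:=\Big(\sum_{k\in\N_0^d}2^{(r-1/p)|k|_1q}
\Big(\sum_{R\in\cR_k}|\lambda_R|^p\Big)^{q/p}\Big)^{1/q}.
\]
Its $\min(1,p,q)$-th power is subadditive.

Let $A\ge1$ be a constant. It may be enlarged finitely often, and implicit
constants may depend on it. An \emph{atom} for $R\in\cR_k$ is a function $a_R$
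supported in $AR$ with $|D^\alpha a_R|\le A2^{\alpha\cdot k}$ for
$|\alpha|_\infty\le m$. A \emph{bump} for $I\in\mathcal D$ is a measurable function
on $\re$ that is supported in $AI$ and bounded by $A$. A bump is \emph{smooth} if
it is a one-dimensional atom for $I$. It is \emph{cancellative} if its moments of
order less than $m$ vanish.

Fix a real Daubechies scaling function $\phi$ with $\int\phi=1$ and the associated
wavelet $\psi$. We take them sufficiently smooth, and such that the moments of
$\psi$ of order less than $2m$ vanish. Put $\phi_I(x)=\phi((x-x_I)/|I|)$, define
$\psi_I$ likewise, and for $e\subset[d]$ let
\[
\Psi^e_R(x):=\prod_{i\in e}\psi_{R_i}(x_i)\prod_{i\notin e}\phi_{R_i}(x_i),
\qquad \Phi_R:=\Psi_R^\emptyset .
\]
Then $\sum_{R\in\cR_k}\Phi_R=1$ for each $k$. On $\re$ we use the projections
\[
E_jf=\sum_{|I|=2^{-j}}|I|^{-1}\langle f,\phi_I\rangle\phi_I,\qquad D_0=E_0,\qquad
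D_{j+1}f=E_{j+1}f-E_jf=\sum_{|I|=2^{-j}}|I|^{-1}\langle f,\psi_I\rangle\psi_I .
\]
For $f\in L_1^\loc(\R)$ we write
\[
f_k:=(D_{k_1}\otimes\dots\otimes D_{k_d})f=\sum_{P\in\cR_k}\lambda_P(f)\,\Phi_P,
\qquad f^N:=\sum_{|k|_\infty\le N}f_k=(E_N\otimes\dots\otimes E_N)f.
\]
By the refinement equation, $\lambda_P(f)$ is a linear combination of boundedly
many neighbouring wavelet coefficients of $f$ of the same level, with bounded
coefficients. The atomic and wavelet decomposition theorems of Vyb\'iral
\cite[Theorems 2.4 and 2.12]{Vy} therefore give the following. Atoms need no moment
conditions because $r>\sigma_p$.

\begin{proposition}\label{atoms}
{\rm (i)} For any atoms $a_R$ we have
$\|\sum_R\lambda_Ra_R|\bS\|\lesssim\|\lambda|\bs\|$.

{\rm (ii)} For $f\in\bS$ we have $\|\lambda(f)|\bs\|\lesssim\|f|\bS\|$.
\end{proposition}

In particular $\|f_k|L_{\max(1,p)}\|\lesssim2^{-(r-\sigma_p)|k|_1}\|f|\bS\|$, so
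$f^N\to f$ in $L_{\max(1,p)}$. If $g\in L_1^\loc$, then $g^N\to g$ in $L_1^\loc$,
and the $g^N$ are uniformly bounded if $g$ is bounded. So for $f\in\bS$ and
$g\in L_\infty$ we have $f^Ng^N\to fg$ in $\mathcal S'$, and Fatou's lemma yields
\begin{equation}\label{fatou}
\|fg|\bS\|\le\liminf_{N\to\infty}\|f^Ng^N|\bS\| .
\end{equation}
Let $\tilde\lambda_P(f)$ be the sum of $|\lambda_{P'}(f)|$ over the $P'$ that have
the same level as $P$ and satisfy $AP'\cap AP\neq\emptyset$. It depends only on the
restriction of $f$ to a fixed dilate of $P$, and
$\|\tilde\lambda(f)|\bs\|\lesssim\|f|\bS\|$. If $P\in\cR_j$, $R\in\cR_k$ and
$R\subset P$, then
\begin{equation}\label{local}
|D^\alpha f_j|\lesssim2^{\alpha\cdot k}\,\tilde\lambda_P(f)
\quad\text{on the supports of the }\Psi_R^e,\qquad|\alpha|_\infty\le m.
\end{equation}

\subsection{Two auxiliary estimates}

For $l\in\mathbb Z$ we call $(I,J)\in\mathcal D^2$ an \emph{$l$-pair} if
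$|I|=2^{-l}|J|$ and $AI\cap AJ\ne\emptyset$. Put
\[
s_l:=2^{lr},\quad \epsilon_l:=2^{-lm}\quad(l\ge0),\qquad\qquad
s_l:=2^{|l|(1+\sigma_p-r)},\quad \epsilon_l:=2^{-|l|}\quad(l<0).
\]
Since $\sigma_p<r<m$, the products $\epsilon_ls_l$ decay geometrically as
$|l|\to\infty$.

\begin{lemma}\label{shift}
The $0$--$1$ matrix of $l$-pairs, acting on one factor of $\cR=\mathcal D^d$, has
norm $\lesssim s_l$ on $\bs$.
\end{lemma}

\begin{proof}
The weight in the quasi-norm changes by the factor $2^{l(r-1/p)}$. If $l\ge0$, each
entry is copied $O(2^l)$ times, which costs $2^{l/p}$. If $l<0$, groups of
$O(2^{|l|})$ entries with bounded overlap are added, which costs
$2^{|l|\max(0,1-1/p)}$.
\end{proof}

\begin{lemma}\label{analysis}
Let $\eta^i_I$, $i\in[d]$, $I\in\mathcal D$, be cancellative bumps and
$\eta_R=\bigotimes_i\eta^i_{R_i}$. Then
$\|(|R|^{-1}\langle f,\eta_R\rangle)_R|\bs\|\lesssim\|f|\bS\|$.
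\end{lemma}

\begin{proof}
Let $|I|=2^{-l}|J|$. The number $|I|^{-1}\langle\phi_J,\eta^i_I\rangle$ vanishes
unless $(I,J)$ is an $l$-pair. It is $O(\epsilon_l)$, by Taylor's formula if
$l\ge0$ and by the size of the supports if $l<0$. Expand
$f=\sum_P\lambda_P(f)\Phi_P$ and apply Lemma \ref{shift} in each coordinate.
\end{proof}

\section{Pointwise multipliers for Besov spaces of dominating mixed
smoothness}\label{main}

\subsection{Multipliers and localized spaces}

The space $M(\bS)$ consists of all $g\in L_1^\loc(\R)$ such that $gf\in\bS$ for
every $f\in\bS$. By the closed graph theorem the map $f\mapsto gf$ is then bounded,
and $\|g|M(\bS)\|$ denotes its norm. Fix a non-negative $\chi\in C_0^\infty(\R)$
whose translates $\chi_\nu=\chi(\cdot-\nu)$, $\nu\in\Z$, add up to $1$.

\begin{definition}
The spaces $\bS_\unif$ and $\bS_*$ consist of the $g\in L_1^\loc(\R)$ for which,
respectively,
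\[
\|g|\bS_\unif\|:=\sup_{\nu\in\Z}\|\chi_\nu g|\bS\|\qquad\text{and}\qquad
\|g|\bS_*\|:=\sup_{\|c|\ell_p(\Z)\|\le1}\Big\|\sum_{\nu\in\Z}c_\nu\chi_\nu g\,
\Big|\bS\Big\|
\]
are finite.
\end{definition}

Proposition \ref{atoms}(i) gives
$\|\sum_\nu c_\nu\chi_\nu|\bS\|\lesssim\|c|\ell_p\|$. Hence
\begin{equation}\label{trivial}
M(\bS)\hookrightarrow\bS_*\hookrightarrow\bS_\unif .
\end{equation}

\subsection{The case of high smoothness}

\begin{theorem}\label{high}
Let $0<p,q\le\infty$. Assume either $r>1/p$, or $r=1/p>0$ and $q\le\min(1,p)$. Then
\[
M(S^r_{p,q}B(\R))=S^r_{p,q}B(\R)_*
\]
with equivalent quasi-norms. This space equals $S^r_{p,q}B(\R)_\unif$ if $p\le q$,
and it equals $S^r_{\infty,q}B(\R)$ if $p=\infty$.
\end{theorem}

\begin{theorem}\label{exact}
Let $0<p,q\le\infty$ and $r>\sigma_p$. Then
$M(S^r_{p,q}B(\R))=S^r_{p,q}B(\R)_\unif$ if and only if
\begin{itemize}
\item either $p\le q$ and $r>1/p$,
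\item or $p=q\le1$ and $r=1/p$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{high} contains \eqref{NS}. Its isotropic model, including the
localization with $\ell_p$ coefficients, is due to Nguyen and Sickel \cite{NS3}.
The proofs in \cite{NS1,NS2} use differences, whereas we multiply two atomic
expansions. For the related algebra property see \cite{NS2,Tr19} and, for
Triebel--Lizorkin spaces, \cite{Ng}.
\end{remark}

\subsection{The whole range of parameters}

For $e\subset[d]$ we write $R\subset_eP$ if $R\subset P$ and $R_i=P_i$ for all
$i\notin e$. Given $g\in L_1^\loc(\R)$, define
\[
\beta_e(R):=|R|^{-1}|\langle g,\Psi_R^e\rangle|,\qquad
(H_e\lambda)_R:=\beta_e(R)\sum_{P:\,R\subset_eP}\lambda_P .
\]
Thus $H_e$ is a weighted Hardy operator in the directions belonging to $e$.

\begin{theorem}\label{whole}
Let $0<p,q\le\infty$ and $r>\sigma_p$. A function $g\in L_1^\loc(\R)$ belongs to
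$M(S^r_{p,q}B(\R))$ if and only if all $H_e$, $e\subset[d]$, are bounded on $\bs$.
Moreover
\[
\|g|L_\infty\|\lesssim\|g|M(S^r_{p,q}B(\R))\|\asymp
\max_{e\subset[d]}\|H_e:\bs\to\bs\| .
\]
\end{theorem}

If $\min(p,q)\le1$, only special sequences have to be tested.

\begin{corollary}\label{small}
To compute $\|H_e:\bs\to\bs\|$ it suffices to use
\begin{itemize}
\item[\rm(i)] sequences supported on a single level, if $q\le\min(1,p)$;
\item[\rm(ii)] sequences with at most one non-zero entry on each level, if
$p\le\min(1,q)$.
\end{itemize}
\end{corollary}

For $p=q$ the answer is fully explicit. Put
\[
\mu_e(R):=|R|^{1-rp}\beta_e(R)^p,\qquad
\mu_e^*(Q):=\sum_{R\subset_eQ}\mu_e(R).
\]

\begin{theorem}\label{diag}
Let $0<p<\infty$ and $r>\sigma_p$. A function $g\in L_1^\loc(\R)$ belongs to
$M(S^r_{p,p}B(\R))$ if and only if there is a constant $K$ such that, for all
$e\subset[d]$ and $Q\in\cR$, the number $\mu_e^*(Q)$ is finite and
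\begin{align*}
|Q|^{r-1/p}\,\mu_e^*(Q)^{1/p}&\le K&&\text{if }0<p\le1,\\
\sum_{R\subset_eQ}\big(|R|^{r-1/p}\mu_e^*(R)\big)^{p'}&\le K^{p'}\mu_e^*(Q)
&&\text{if }1<p<\infty.
\end{align*}
The least such $K$ is equivalent to $\|g|M(S^r_{p,p}B(\R))\|$.
\end{theorem}

\begin{remark}
The case $p=q=\infty$ is part of Theorem \ref{high}. In the isotropic setting the
multipliers of $B^s_{p,p}$ with low smoothness were described by Maz'ya and
Shaposhnikova \cite{MS} for $1\le p<\infty$, by Netrusov \cite{Net} and Triebel
\cite{Tr06} for $p\le1$, and by Sickel \cite{Si}. The principle that a multiplier
is a bounded function whose local oscillation satisfies a trace inequality comes
from that theory.
\end{remark}

\subsection{Hardy inequalities on products of trees}

Let $1<p<\infty$ and let $T=T_1\times\dots\times T_n$ be a product of finite rooted
trees. We write $x\le y$ if, for every $i$, the vertex $x_i$ equals $y_i$ or is a
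descendant of it. Let $\omega(x)=\prod_i\omega_i(x_i)>0$ be a product weight. A
\emph{measure} is any function $\mu:T\to[0,\infty)$. Put
\[
\cI f(x):=\sum_{y\ge x}\omega(y)f(y),\qquad\mu^*(y):=\sum_{x\le y}\mu(x).
\]
Let $N(\mu)$ and $B(\mu)$ be the best constants in
\[
\Big(\sum_x|\cI f(x)|^p\mu(x)\Big)^{1/p}\le N(\mu)\,\|f|\ell_p(T)\|
\]
and in the \emph{box condition}
\[
\sum_{x\le y}\big(\omega(x)\mu^*(x)\big)^{p'}\le B(\mu)\,\mu^*(y),\qquad y\in T.
\]

\begin{theorem}\label{tree}
For every $n\in\N$ and $1<p<\infty$ there is a constant $C$, depending only on $n$
and $p$, such that
\[
B(\mu)\le N(\mu)^{p'}\le C\,B(\mu)
\]
for all trees, all product weights and all measures.
\end{theorem}

\begin{remark}
For $n=1$ this is the theorem of Arcozzi, Rochberg and Sawyer \cite{ARS}. For $p=2$
it was proved in \cite{AMPVZ} for $n=2$, in \cite{MPVZ} for $n=3$, and in \cite{PP}
for all $n$, there with the sharp constant $4^n$. The obstacles to the earlier
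methods for $p\neq2$ are discussed in \cite{MPV}.

Two features of our proof are also present in \cite{PP}: coordinates are exchanged
between two vertices, and the theorem is deduced from Lemma \ref{MVlemma} below,
whose one-parameter model is the criterion of Maz'ya and Verbitsky \cite{MV}. The
proof in \cite{PP} compares traces of matrix powers and is tied to $p=2$. We use
instead an induction on $n$ based on information inequalities. The use of
conditionally independent copies in such inequalities goes back to Zhang and Yeung
\cite{ZY}.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of the reduction to Hardy inequalities}

\noindent{\bf Proof of Theorem \ref{whole}.}
\emph{Step 1. Sufficiency.} We have
$\|g^N|L_\infty\|\lesssim\sup_R\beta_\emptyset(R)=\|H_\emptyset\|$, so
$\|g|L_\infty\|\lesssim\|H_\emptyset\|$. In one variable
\[
E_Nf\cdot E_Ng=\sum_{k<N}(E_kf)(D_{k+1}g)+\sum_{k\le N}(D_kf)(E_kg).
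\]
Using this splitting in each variable we obtain, for $f\in\bS$,
\[
f^Ng^N=\sum_{e\subset[d]}\sum_k\sum_{R\in\cR_k}
|R|^{-1}\langle g,\Psi_R^e\rangle\,\Psi_R^e\sum_jf_j .
\]
Here $k_i<N$ and $j_i\le k_i$ for $i\in e$, while $k_i\le N$ and $j_i=k_i$ for
$i\notin e$. By \eqref{local}, the term belonging to $R$ is an atom for $R$
multiplied by $(H_e\tilde\lambda(f))_R$. Proposition \ref{atoms} and \eqref{fatou}
give $\|fg|\bS\|\lesssim\max_e\|H_e\|\,\|f|\bS\|$.

\emph{Step 2. Necessity: the set-up.} Let $\Gamma=\|g|M(\bS)\|<\infty$. A
\emph{kernel} is a family $\kappa(I,J)$, $I,J\in\mathcal D$, of bounded compactly
supported functions on $\re$. Any $d$ kernels define the matrix
\[
T[\kappa_1,\dots,\kappa_d](R,P):=
\Big\langle g,\bigotimes_{i=1}^d\kappa_i(R_i,P_i)\Big\rangle .
\]
Its norm is taken on the finitely supported sequences in $\bs$. Call a kernel
\emph{basic} if $\kappa(I,J)=|I|^{-1}a_J\eta_I$ with smooth bumps $a_J$ and
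cancellative bumps $\eta_I$. If all $d$ kernels are basic, the matrix maps
$\lambda$ to the sequence $|R|^{-1}\langle g\sum_P\lambda_Pa_P,\eta_R\rangle$. By
Proposition \ref{atoms}(i) and Lemma \ref{analysis} its norm is $\lesssim\Gamma$.

Choose smooth bumps $b_J\ge\one_J$ and put
\[
\kappa^0(I,J):=\one_{\{I=J\}}\,|I|^{-1}\phi_I,\qquad
\kappa^1(I,J):=\one_{\{|I|\le|J|\}}\,b_J(x_I)\,|I|^{-1}\psi_I .
\]
Take $\kappa_i=\kappa^1$ for $i\in e$ and $\kappa_i=\kappa^0$ for $i\notin e$. Then
$|T[\kappa_1,\dots,\kappa_d]\lambda|\ge H_e\lambda$ for $\lambda\ge0$. By monotone
convergence it suffices to bound this matrix. We replace the basic kernels one at a
time. So we freeze all kernels but the $i$-th, write $T[\kappa]$ for the matrix,
and prove:
\begin{quote}
If $\|T[\kappa]\|\lesssim\Gamma$ for all basic $\kappa$ (for each value of $A$),
then the same holds for $\kappa^0$ and $\kappa^1$.
\end{quote}
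Two operations do not increase the norm. The first is to replace $\kappa(I,J)$ by
zero for all $I$ in a given set, or for all $J$ in a given set. The second is to
keep only the entries with $|I|=2^{-l}|J|$ for a fixed $l$; this is because $\bs$
is the $\ell_q$-sum of the subspaces on which $k_i$ is constant. Below, a
\emph{class} is a set of intervals $J$ with $x_J/|J|$ in a fixed residue class
modulo a large constant.

\emph{Step 3. Three kinds of bounded kernels.}

(a) \emph{Let $l\ge0$, let $\kappa$ be supported on $l$-pairs, and let each
$|I|\kappa(I,J)$ be a cancellative bump for $I$. Then
$\|T[\kappa]\|\lesssim\Gamma$, uniformly in $l$.}
We may restrict $J$ to one class. Then each $I$ has at most one partner $J$. Put
$\eta_I=|I|\kappa(I,J)$, and $\eta_I=0$ if there is no partner. Take smooth bumps
$a_J$ that equal $1$ on $3AJ$ and are supported in $4AJ$. The two operations turn
the basic kernel $|I|^{-1}a_J\eta_I$ into $\kappa$.

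(b) \emph{If $\kappa(I,J)=\one_{\{I=J\}}|I|^{-1}\zeta_I$ with arbitrary bumps
$\zeta_I$, then $\|T[\kappa]\|\lesssim\Gamma$.}
Let $a_I$ equal $1$ on $AI$ and be supported in $2AI$. Adding to $\zeta_I$ a bounded
function supported in $4AI\setminus2AI$, we obtain a cancellative bump $\eta_I$ with
$a_I\eta_I=\zeta_I$. In the basic kernel $|I|^{-1}a_J\eta_I$ keep the entries with
$|I|=|J|$ and with $I,J$ in one class. Only the diagonal remains, and we sum over
the classes. In particular, (b) covers $\kappa^0$.

(c) \emph{Let $l\in\mathbb Z$, let $\kappa$ be supported on $l$-pairs, and let each
$\min(|I|,|J|)\,\kappa(I,J)$ be a bump for the shorter of the two intervals. Then
$\|T[\kappa]\|\lesssim s_l\Gamma$.}
Restrict the longer interval to one class, so that the shorter one has at most one
partner. Then $T[\kappa]$ is the product, in the appropriate order, of a matrix as
in (b) and a $0$--$1$ matrix supported on $l$-pairs. Apply Lemma \ref{shift}.

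\emph{Step 4. The kernel $\kappa^1$.} Let $\kappa(I,J)=|I|^{-1}b_J\psi_I$, which is
basic. Write $\kappa-\kappa^1=\sum_l\kappa_{(l)}$, where $\kappa_{(l)}$ is supported
on $l$-pairs. If $l<0$, then $\kappa_{(l)}=2^{-|l|}|J|^{-1}b_J\psi_I$, which is
$\epsilon_l$ times a kernel as in (c). If $l\ge0$, let $\pi$ be the Taylor
polynomial of $b_J$ of degree $m-1$ at $x_I$. Then
\[
|I|\,\kappa_{(l)}(I,J)=(\pi-b_J(x_I))\,\psi_I+(b_J-\pi)\,\psi_I .
\]
The first summand is $2^{-l}$ times a cancellative bump for $I$, because $\psi$ has
$2m$ vanishing moments. The second is $\epsilon_l$ times a bump for $I$. By (a) and
(c), in all cases
$\|T[\kappa_{(l)}]\|\lesssim(2^{-|l|}+\epsilon_ls_l)\Gamma$. These bounds decay
geometrically, so $\|T[\kappa^1]\|\lesssim\Gamma$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{small}.}
In case (i), $\|\cdot|\bs\|^q$ is subadditive, and it is additive when a sequence is
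split into its levels. In case (ii) write $\lambda=\alpha^{1/p}$ with $\alpha\ge0$.
Since $1/p\ge1$ and $q/p\ge1$, the function
$\alpha\mapsto\|H_e\alpha^{1/p}|\bs\|^p$ is convex. The sequences $\alpha$ supported
in a given finite set and having given sums on each level form a product of
simplices, on which $\|\alpha^{1/p}|\bs\|$ is constant. The maximum is attained at
an extreme point. \qed

\subsection{Proofs in the case of high smoothness}

\noindent{\bf Proof of Theorem \ref{high}.}
Put $\delta=r-1/p\ge0$ and $Q_\nu=\nu+[0,1)^d$. Define
\[
G_{l,\nu}:=2^{\delta|l|_1}\Big(\sum_{R\in\cR_l,\,R\subset Q_\nu}
\tilde\lambda_R(g)^p\Big)^{1/p},\qquad
[g]:=\sup_{\|c|\ell_p\|\le1}\Big(\sum_{l\in\N_0^d}
\Big(\sum_\nu|c_\nu G_{l,\nu}|^p\Big)^{q/p}\Big)^{1/q},
\]
and define $F_{j,\nu}$ in the same way from $f\in\bS$.

\emph{Step 1. Upper bounds for $[g]$.} Up to a constant we may assume that $c$ is
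supported in one residue class of $\Z$ modulo a large integer $L$. Put
$c'_{\nu'}=c_\nu$ if $\nu$ is in this class and $|\nu'-\nu|_\infty<L/2$, and
$c'_{\nu'}=0$ for all other $\nu'$. Then $\|c'|\ell_p\|\lesssim\|c|\ell_p\|$, and
$w=\sum c'_{\nu'}\chi_{\nu'}$ equals $c_\nu$ on a large neighbourhood of $Q_\nu$.
Hence $\tilde\lambda_R(wg)=|c_\nu|\tilde\lambda_R(g)$ for $R\subset Q_\nu$.
Proposition \ref{atoms}(ii) gives $[g]\lesssim\|g|\bS_*\|$.

If $c$ has a single non-zero entry, the same argument gives
$\|(G_{l,\nu})_l|\ell_q\|\lesssim\|g|\bS_\unif\|$. For $p\le q$, Minkowski's
inequality therefore yields $[g]\lesssim\|g|\bS_\unif\|$. For $p=\infty$ we have
$[g]\lesssim\|g|\bS\|\le\|g|\bS_*\|$. In view of \eqref{trivial} it remains to prove
$\|g|M(\bS)\|\lesssim[g]$.

\emph{Step 2. The product estimate.} On $Q_\nu$ we have
$|g^N|\lesssim\sum_l2^{-\delta|l|_1}G_{l,\nu}\lesssim[g]$, so $g$ is bounded. For
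$S\in\cR_{j\vee l}$ let $S^j\in\cR_j$ and $S^l\in\cR_l$ be the rectangles containing
$S$. By \eqref{local},
\[
f_jg_l=\sum_{S\in\cR_{j\vee l}}\Phi_Sf_jg_l
\]
is a sum of atoms with coefficients
$\tilde\lambda_{S^j}(f)\,\tilde\lambda_{S^l}(g)$. Since $S=S^j\cap S^l$, the map
$S\mapsto(S^j,S^l)$ is injective, and all three rectangles lie in the same cube
$Q_\nu$. Hence the $\ell_p$-norm of these coefficients, multiplied by
$2^{\delta|j\vee l|_1}$, is at most
\[
2^{-\delta|j\wedge l|_1}W_{j,l},\qquad
W_{j,l}:=\Big(\sum_\nu F_{j,\nu}^p\,G_{l,\nu}^p\Big)^{1/p}.
\]
Let $u=\min(1,p)$. Proposition \ref{atoms}(i) gives
\[
\|f^Ng^N|\bS\|\lesssim\Big(\sum_k\Big(\sum_{j\vee l=k}
2^{-\delta|j\wedge l|_1u}\,W_{j,l}^u\Big)^{q/u}\Big)^{1/q}
\lesssim\Big(\sum_{j,l}W_{j,l}^q\Big)^{1/q}.
\]
The second inequality is clear if $q\le u$. If $q>u$, then $\delta>0$, and it
follows from H\"older's inequality, because at most $2^d$ pairs $(j,l)$ have given
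$j\vee l$ and $j\wedge l$. By the definition of $[g]$,
$\|(W_{j,l})_l|\ell_q\|\le[g]\,\|(F_{j,\nu})_\nu|\ell_p\|$ for each $j$. So the
right-hand side is $\lesssim[g]\,\|f|\bS\|$, and \eqref{fatou} finishes the proof.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{exact}.}
Sufficiency is contained in Theorem \ref{high}. Assume $M(\bS)=\bS_\unif$.
Multiplication by $\chi_\nu$ maps atoms to atoms, so $\bS\subset\bS_\unif$. By
Theorem \ref{whole}, $\bS\subset L_\infty$. Let $a_n$ be non-negative atoms that
equal $1$ on $[0,2^{-n})\times[0,1)^{d-1}$. The function $\sum_{n\ge1}n^{-1}a_n$ is
unbounded, and it belongs to $\bS$ if $r<1/p$, or if $r=1/p$ and $q>1$. Hence
either $r>1/p$, or $r=1/p$ and $q\le1$.

It remains to exclude two cases: $q<p$, and $p<q$ with $r=1/p$. Choose far apart
unit cubes $U_n\in\cR_0$ and rectangles $R^n\subset U_n$ of level
$(k_n,0,\dots,0)$. Put
\[
g:=\sum_{n\ge1}2^{-k_n(r-1/p)}\,\Psi^{\{1\}}_{R^n}.
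\]
Then $g\in\bS_\unif$ by Proposition \ref{atoms}(i), and
$\beta_{\{1\}}(R^n)=2^{-k_n(r-1/p)}$.

If $q<p$, take $k_n=n$ and let $\lambda$ be the indicator of $\{U_1,\dots,U_N\}$.
Then $\|\lambda|\bs\|=N^{1/p}$ and $\|H_{\{1\}}\lambda|\bs\|\ge N^{1/q}$.

If $p<q$ and $r=1/p$, take $k_n=2N$ for $N\le n<2N$, where $N$ runs through the
powers of $2$. For fixed $N$, let $\lambda$ be the indicator of the set of
rectangles $P^n\supset R^n$ of level $(n,0,\dots,0)$, $N\le n<2N$. Then
$\|\lambda|\bs\|=N^{1/q}$ and $\|H_{\{1\}}\lambda|\bs\|\ge N^{1/p}$.

In both cases $g\notin M(\bS)$ by Theorem \ref{whole}. \qed

\subsection{Proof of the Hardy inequality on products of trees}

For a measure $\rho$ on $T$ put $\|\rho\|:=\|\omega\rho^*|\ell_{p'}(T)\|$. Since
$\sum_x\rho\,\cI f=\sum_yf\omega\rho^*$, H\"older's inequality gives
\begin{equation}\label{dual}
\|\varphi\mu\|\le N(\mu)\Big(\sum_x\varphi(x)^{p'}\mu(x)\Big)^{1/p'},
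\qquad\varphi\ge0 .
\end{equation}

All random variables below take finitely many values. Let $h(X)$ be the random
variable that equals $-\log\PP(X=x)$ on the event $\{X=x\}$. Put
\[
h(X|W):=h(X,W)-h(W),\qquad\iota(X;Y|W):=h(X|W)-h(X|Y,W),
\]
and omit $W$ if it is constant. The quantity $\iota$ is symmetric in $X$ and $Y$,
and it vanishes if $X$ and $Y$ are conditionally independent given $W$. The chain
rule
\[
\iota(X;Y,Y'|W)=\iota(X;Y|W)+\iota(X;Y'|Y,W)
\]
holds pointwise.

We write $F\preceq G$ on an event $E$ if
\[
\PP(E\cap\{F-G>t\})\le C\exp(-\varepsilon t)\qquad\text{for all }t\in\re,
\]
where $C,\varepsilon>0$ depend only on $n$, $p$ and the parameter $\theta$
introduced below. This relation is transitive. A bounded number of such relations
can be added after multiplication by non-negative constants. The relation holds if
it holds conditionally on each value of some random variable.

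If $F\ge0$ and $\sum_xF(x,w)\le1$ for all $w$, then $F(X,W)\exp h(X|W)$ has
expectation at most $1$. By Markov's inequality,
\begin{equation}\label{markov}
\log F(X,W)+h(X|W)\preceq0\qquad\text{on }\{F(X,W)>0\}.
\end{equation}
In particular $\iota(X;Y|W)\succeq0$.

For a random vertex $X$ we abbreviate
\[
\Lambda(X):=\log\omega(X)+\tfrac1{p'}h(X),\qquad d_\rho(X):=\log\rho(X)+h(X).
\]
The next proposition is the core of the proof.

\begin{proposition}\label{key}
Let $0<\theta<1$. Let $\rho,\tau$ be measures on $T$ with $\|\rho\|,\|\tau\|\le1$,
and let $Z,Q$ be random vertices of $T$. Then
\[
(1-\theta)\,d_\rho(Q)+\theta\,d_\tau(Z)+\Lambda(Q)-\iota(Q;Z)\preceq0
\quad\text{on }\{Z\le Q,\ \rho(Q)>0,\ \tau(Z)>0\}.
\]
\end{proposition}

\begin{proof}
We use induction on $n$, for all $\theta$ simultaneously. If $n=0$, then $T$ is a
point, $\omega=1$ and $\rho,\tau\le1$, so the assertion is trivial. Let $n\ge1$, and
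put
\[
\xi(X):=\Lambda(X)-\iota(X;Z),\qquad
\Omega_\theta(X):=(1-\theta)\,d_\rho(X)+\theta\,d_\tau(Z)+\xi(X),\qquad
\Omega_1(X):=d_\tau(Z)+\xi(X).
\]
We have to show $\Omega_\theta(Q)\preceq0$.

\emph{Step 1. The endpoint $\theta=1$.} For any random vertex $X$,
\[
\Omega_1(X)=\log\tau(Z)+\log\omega(X)-\tfrac1ph(X)+h(X,Z).
\]
Therefore the expectation of $\one_{\{Z\le X\}}\exp\Omega_1(X)$ is at most
\[
\sum_{z\le x}\tau(z)\,\omega(x)\,\PP(X=x)^{1/p}\le\|\tau\|\le1 .
\]
It follows that
\begin{equation}\label{end}
\Omega_1(X)\preceq0\qquad\text{on }\{Z\le X,\ \tau(Z)>0\}.
\end{equation}

\emph{Step 2. The exchange inequality.} Fix
$\eta:=\min(\theta/2,\,1/p,\,1/p')$. Let $X$ be a random vertex that is
conditionally independent of $Q$ given $Z$, and let
$\emptyset\ne e\subset[n]$. Splitting the coordinates into $e$ and its complement,
write
\[
Q=(a,v),\qquad X=(u,b),\qquad\text{and put}\qquad X':=(a,b),\qquad Y:=(u,v).
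\]
We claim that
\begin{equation}\label{exchange}
\Omega_\eta(Q)+\xi(X)-\xi(X')\preceq0
\quad\text{on }\{Z\le X'\le Y,\ \rho(Q)>0,\ \tau(Z)>0\}.
\end{equation}
All relations in Step 2 are meant on this event. On it we have $a\le u$, $b\le v$
and $Z\le X$.

\emph{Substep 2.1. Use of the induction hypothesis.} For each value $\bar u$ of $u$,
define two measures on $\prod_{i\notin e}T_i$ by
\[
\rho_{\bar u}(\bar v):=\sum_{\bar a\le\bar u}\rho(\bar a,\bar v),\qquad
\tau_{\bar u}(\bar b):=\sum_{z\le(\bar u,\bar b)}\tau(z)\,
\PP(b=\bar b\,|\,Z=z,\,u=\bar u),
\]
where undefined conditional probabilities are taken to be zero. Then
\[
\rho_{\bar u}^*(\bar v)=\rho^*(\bar u,\bar v),\qquad
\tau_{\bar u}^*(\bar v)\le\tau^*(\bar u,\bar v).
\]
Write $\omega(\bar u)$ and $\omega(\bar v)$ for the two partial products of the
weight. We obtain $\sum_{\bar u}(\omega(\bar u)\|\rho_{\bar u}\|)^{p'}\le1$, and the
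same for $\tau$. By \eqref{markov},
\[
\Lambda(u)+\log\|\rho_u\|\preceq0,\qquad\Lambda(u)+\log\|\tau_u\|\preceq0 .
\]
On our event $\rho_u(v)>0$ and $\tau_u(b)>0$. Conditionally on $u$, apply the
induction hypothesis with parameter $\eta$ to the pair $(b,v)$ and the measures
$\rho_u/\|\rho_u\|$, $\tau_u/\|\tau_u\|$. Add the last two relations with the
weights $1-\eta$ and $\eta$. Since
$\Lambda(Y)=\Lambda(u)+\log\omega(v)+h(v|u)/p'$, the result is
\[
(1-\eta)\big[\log\rho_u(v)+h(v|u)\big]+\eta\big[\log\tau_u(b)+h(b|u)\big]
+\Lambda(Y)\preceq\iota(v;b|u).
\]
Applying \eqref{markov} to the normalized summands in the definitions of $\rho_u$
and $\tau_u$, we get
\[
\log\rho_u(v)\succeq\log\rho(Q)+h(a|u,v),\qquad
\log\tau_u(b)\succeq\log\tau(Z)-h(b|Z,u)+h(Z|u,b).
\]
So the first bracket is $\succeq d_\rho(Q)-\iota(Q;u)$ and the second is
$\succeq d_\tau(Z)-\iota(Z;u)$. Hence
\begin{equation}\label{ih}
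(1-\eta)\,d_\rho(Q)+\eta\,d_\tau(Z)+\Lambda(Y)\preceq
(1-\eta)\,\iota(Q;u)+\eta\,\iota(Z;u)+\iota(v;b|u).
\end{equation}

\emph{Substep 2.2. Information inequalities.} Put
\[
J_1:=\iota(a;b|u,v),\qquad J_2:=\iota(u,v;Z|a,b),\qquad J_3:=\iota(u;b|a,v).
\]
As $\omega$ is a product weight, $\omega(Q)\omega(X)=\omega(Y)\omega(X')$. Thus
\[
\Lambda(Q)+\Lambda(X)-\Lambda(X')=\Lambda(Y)+\gamma/p',\qquad
\gamma:=h(a,v)+h(u,b)-h(u,v)-h(a,b).
\]
Conditional independence and the chain rule give
\begin{align*}
\iota(Q;Z)+\iota(X;Z)-\iota(X';Z)&=\iota(Q;X)+\iota(Q,X;Z)-\iota(X';Z)\\
&=\iota(Q;u)+\iota(v;b|u)+J_1+J_2 .
\end{align*}
Together with \eqref{ih} this yields
\begin{equation}\label{rest}
\Omega_\eta(Q)+\xi(X)-\xi(X')\preceq
\eta\big[\iota(Z;u)-\iota(Q;u)\big]+\gamma/p'-J_1-J_2 .
\end{equation}
Since $\iota(Q;u|Z)=0$, the bracket satisfies
\[
\iota(Z;u)-\iota(Q;u)=\iota(Z;u|a,v)\preceq\iota(Z,b;u|a,v)
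=J_3+\iota(Z;u|a,b,v)\preceq J_3+J_2 .
\]
Expanding all terms by means of $h$, one checks the identity
\[
\gamma=J_1+\iota(u;v|a,b)-J_3-\iota(a;v|u,b).
\]
Conditional independence also gives $\iota(u;v|a,b,Z)=0$, whence
\[
\iota(u;v|a,b)\preceq\iota(u;v,Z|a,b)=\iota(u;Z|a,b)\preceq J_2 .
\]
Thus $\gamma\preceq J_1+J_2-J_3$, and the right-hand side of \eqref{rest} is
\[
\preceq-\frac1pJ_1-\Big(\frac1p-\eta\Big)J_2-\Big(\frac1{p'}-\eta\Big)J_3\preceq0 .
\]
This proves \eqref{exchange}.

\emph{Step 3. Several copies.} Put $\vartheta:=(\theta-\eta)/(1-\eta)\in(0,1)$ and
fix an integer $K$ with $(K-1)\vartheta\ge2$. Let $Q^1,\dots,Q^K$ be conditionally
independent given $Z$, each with the conditional law of $Q$. Then
$\Omega_\eta(Q^j)$ is the same function of $(Q^j,Z)$ for every $j$, and so is
$\Omega_1(Q^j)$. Let $E$ be the event that $\tau(Z)>0$, and that $Z\le Q^j$ and
$\rho(Q^j)>0$ for all $j$. Let $E'\subset E$ be the event that, in addition, the
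first coordinates are ordered as $Q_1^1\ge Q_1^2\ge\dots\ge Q_1^K$. We claim that
\begin{equation}\label{copies}
\Omega_1(Q^1)+\sum_{j=2}^K\Omega_\eta(Q^j)\preceq0\qquad\text{on }E'.
\end{equation}

Fix non-empty sets $e_2,\dots,e_K\subset[n]$. Define $X^1=Q^1$. For $j\ge2$ let
$X^j$ have the coordinates of $Q^j$ on $e_j$ and those of $X^{j-1}$ elsewhere. Then
$X^{j-1}$ and $Q^j$ are conditionally independent given $Z$. Let $E''$ be the part
of $E$ on which, for every $j\ge2$, we have $Q^j_i\le X_i^{j-1}$ for $i\in e_j$ and
$Q^j_i\ge X_i^{j-1}$ for $i\notin e_j$. On $E''$, \eqref{exchange} and \eqref{end}
give
\[
\Omega_\eta(Q^j)+\xi(X^{j-1})-\xi(X^j)\preceq0\quad(2\le j\le K),\qquad
d_\tau(Z)+\xi(X^K)\preceq0 .
\]
Adding these relations proves \eqref{copies} on $E''$.

The ancestors of a vertex in a tree are totally ordered. So at each point of $E'$
we may choose successively $e_j=\{i:Q_i^j\le X_i^{j-1}\}$. Then $X^j$ is the
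coordinatewise minimum of $Q^1,\dots,Q^j$, and every $e_j$ contains the index $1$.
Hence at most $2^{nK}$ events $E''$ cover $E'$, and \eqref{copies} follows.

\emph{Step 4. Conclusion.} Let $t\ge0$. By \eqref{end} we may disregard the event
$\{\Omega_1(Q)>t\}$. For $l\in\N_0$ let $E_l$ be the event
\[
Z\le Q,\quad\rho(Q)\,\tau(Z)>0,\quad\Omega_\theta(Q)>t,\quad
l\le t-\Omega_1(Q)<l+1 .
\]
We have $\Omega_\theta=(1-\vartheta)\Omega_\eta+\vartheta\Omega_1$. Therefore
$\Omega_\eta(Q)>t+\vartheta l$ on $E_l$.

By Jensen's inequality, the probability that all $K$ pairs $(Q^j,Z)$ satisfy the
conditions defining $E_l$ is at least $\PP(E_l)^K$. By symmetry, at least the
fraction $1/K!$ of this probability lies in $E'$. There the left-hand side of
\eqref{copies} exceeds
\[
(t-l-1)+(K-1)(t+\vartheta l)\ge t+l-1 .
\]
Hence $\PP(E_l)^K\le K!\,C\exp(-\varepsilon(t+l-1))$. Taking $K$-th roots and
summing over $l$ gives $\Omega_\theta(Q)\preceq0$.
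\end{proof}

For a measure $\mu$ put $\hat\mu:=(\omega\mu^*)^{p'}$.

\begin{lemma}\label{MVlemma}
We have $N(\mu)^{p'}\le C\,N(\hat\mu)$, where $C$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
We may assume $\mu\ne0$. Let $N=N(\mu)$, and choose $f\ge0$ with
$\|f|\ell_p\|=1$ such that $U=\cI f$ satisfies $\sum U^p\mu=N^p$. Put
\[
\tau:=N^{-p}U^{p-1}\mu,\qquad\rho:=N(\hat\mu)^{-1}\hat\mu^{1/p}f^{p-1}.
\]
By \eqref{dual}, applied to $\mu$ and to $\hat\mu$, we have $\|\tau\|\le1$ and
$\|\rho\|\le1$. Moreover
\[
1=\sum\tau U=\sum f\omega\tau^*\le\|f|\ell_p\|\,\|\tau\|\le1 .
\]
So equality holds in H\"older's inequality, which means $\omega\tau^*=f^{p-1}$.

Let $(Z,Q)$ have the law
\[
\PP(Z=z,\,Q=y)=\one_{\{z\le y\}}\,\tau(z)\,\omega(y)f(y).
\]
Its marginals are $\PP(Q=y)=f(y)^p$ and $\PP(Z=z)=\tau(z)U(z)$. Almost surely
$Z\le Q$, $\tau(Z)>0$ and $\rho(Q)>0$. Direct substitution gives
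\[
\Lambda(Q)-\iota(Q;Z)=\log U(Z)=-d_\tau(Z),\qquad
d_\rho(Q)=\log\big(\rho(Q)f(Q)^{-p}\big).
\]
Proposition \ref{key} with $\theta=1/2$ thus shows that
$\rho(Q)U(Z)f(Q)^{-p}\le C$ with probability at least $3/4$.

Now $\hat\mu^{1/p}=(\omega\mu^*)^{p'-1}$ and $f=(\omega\tau^*)^{p'-1}$, and on the
support of $\tau$ we have $U=N^{p'}(\tau/\mu)^{p'-1}$. Consequently
\[
\frac{\rho(Q)\,U(Z)}{f(Q)^p}=\frac{N^{p'}}{N(\hat\mu)}\,V^{1-p'},\qquad
V:=\frac{\mu(Z)\,\tau^*(Q)}{\tau(Z)\,\mu^*(Q)} .
\]
Given $Q$, the vertex $Z$ has the law $\tau/\tau^*(Q)$ on $\{z\le Q\}$. So $V$ has
expectation at most $1$, and $V\le2$ with probability at least $1/2$. The two events
intersect, which proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tree}.}
Taking $\varphi=\one_{\{x\le y\}}$ in \eqref{dual} gives $B(\mu)\le N(\mu)^{p'}$.
For the converse let $\mu\neq0$ and $B=B(\mu)$. The box condition says
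$(\hat\mu)^*\le B\mu^*$, so $\hat{\hat\mu}\le B^{p'}\hat\mu$. Lemma \ref{MVlemma},
applied to $\hat\mu$, yields
\[
N(\hat\mu)^{p'}\le C\,N(\hat{\hat\mu})\le C\,B^{p'/p}N(\hat\mu).
\]
Since $N(\hat\mu)$ is finite and $p'-1=p'/p$, we obtain $N(\hat\mu)\le C^{p-1}B$. A
second application of the lemma gives $N(\mu)^{p'}\le C^pB$. \qed

\subsection{Proof of the characterization in case $p=q$}

\noindent{\bf Proof of Theorem \ref{diag}.}
By Theorem \ref{whole} it suffices to estimate $\|H_e\|$ for each $e$. For $p=q$ we
have $\|\lambda|\bs\|^p=\sum_R|R|^{1-rp}|\lambda_R|^p$. If $\lambda$ is the
indicator of a single rectangle $Q$, then
\[
\frac{\|H_e\lambda|\bs\|}{\|\lambda|\bs\|}=|Q|^{r-1/p}\mu_e^*(Q)^{1/p}.
\]
For $p\le1$ the assertion now follows from Corollary \ref{small}(i) and the
$p$-triangle inequality. For $p>1$ we see that the finiteness of $\mu_e^*$ is
necessary, so we assume it.

Let $1<p<\infty$. For $e=\emptyset$ both $\|H_e\|$ and the best constant $K$ equal
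$\sup_R\beta_\emptyset(R)$. Let $e\ne\emptyset$. Fix the sides $R_i$, $i\notin e$,
and fix a unit interval in each direction $i\in e$. The corresponding rectangles,
ordered by $\subset_e$, form a product of $|e|$ infinite trees, and $H_e$ is the
$\ell_p$-direct sum of its restrictions to these products. On each of them
$\omega(R)=|R|^{r-1/p}$ is a product weight. The substitution $\lambda=\omega f$
gives
\[
\|\lambda|\bs\|=\|f|\ell_p\|,\qquad
\|H_e\lambda|\bs\|^p=\sum_R|\cI f(R)|^p\mu_e(R).
\]
Cut the trees at depth $L$, and move the mass of $\mu_e$ at each deeper rectangle to
its smallest surviving ancestor. This changes neither $\mu_e^*$ on the finite
product nor the last sum for $f$ supported there. As $L\to\infty$, the constants $N$
and $B$ of the truncated measures increase to those of $\mu_e$. Hence Theorem
\ref{tree} shows that $\|H_e\|$ is equivalent to the least $K$ for which the stated
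condition holds for this $e$. \qed

\end{document}
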